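\documentclass[preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\eq}[1]{eq.~(\ref{#1})}

\begin{document}

\title{On Large Lepton Mixing and a Low Breaking Scale of Left-Right Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the minimal left-right symmetric model a horizontal U(1) can keep the neutrinos light for $v_R\simeq15$~TeV, but the charges that split the charged lepton masses also suppress the lepton mixing. We show that a cyclic symmetry removes this obstruction. With the minimal fields, exact parity and a $Z_{48}$ broken by one parameter $\eps=1/3$, the charged lepton hierarchy and the neutrino mass scale follow from powers of $\eps$, and none of the three mixing angles is suppressed. An explicit example with Yukawa coefficients between 0.3 and 2.2 reproduces the oscillation data. We further prove that, for generic coefficients, every U(1) charge assignment needs $v_R\gtrsim m_\mu\sqrt{m_em_\tau}/m_\nu\simeq6\times10^7$~GeV to give unsuppressed atmospheric mixing. Among low-scale cyclic models with the standard ordering of charges, the leading texture of our model is the only viable one.
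\end{abstract}

\maketitle

\section{Introduction}

The minimal left-right symmetric model (MLRSM) has the gauge group SU(2)$_L\times$SU(2)$_R\times$U(1)$_{B-L}$, one Higgs bi-doublet, two triplets and a parity symmetry~\cite{LRSM}. Its light neutrinos get mass from the seesaw mechanism and from the VEV $v_L$ of the left-handed triplet. Both contributions are far too large if the breaking scale $v_R$ is within experimental reach. We ask whether a single Abelian horizontal symmetry~\cite{FN} can account for the lepton sector at $v_R\simeq15$~TeV. It should explain the charged lepton masses,
\begin{equation}
m_e\simeq0.511~{\rm MeV},\qquad m_\mu\simeq105.7~{\rm MeV},\qquad m_\tau\simeq1777~{\rm MeV},
\end{equation}
the largest neutrino mass, $m_\nu\simeq0.05$~eV, and the absence of a comparable hierarchy in the oscillation parameters. For normal ordering these are~\cite{NuFit}
\begin{gather}
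\sin^2\theta_{12}=0.308^{+0.012}_{-0.011},\quad
\sin^2\theta_{23}=0.470^{+0.017}_{-0.013},\quad
\sin^2\theta_{13}=0.0222\pm0.0006,\quad \delta=(212^{+26}_{-41})^\circ,\nonumber\\
\Delta m^2_{21}=(7.49\pm0.19)\times10^{-5}~{\rm eV}^2,\qquad
\Delta m^2_{31}=(2.51\pm0.02)\times10^{-3}~{\rm eV}^2 .
\label{data}
\end{gather}

Khasanov and Perez~\cite{KP} showed that a U(1) can suppress both contributions to the neutrino masses. They also argued, neglecting CP violation, that it gives a small solar angle if it explains the charged lepton hierarchy. They left open the construction of a viable model with additional symmetries. Kiers {\it et al.}~\cite{Kiers} later fitted the U(1) model at $v_R=20$--$50$~TeV by a numerical search. Their power counting still gives a neutrino mass matrix whose entries span three orders of magnitude, so the large angles come from the choice of coefficients. To our knowledge, no low-scale model with the minimal fields and exact parity has obtained the charged lepton hierarchy and three unsuppressed angles from the powers of one small parameter.

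In section~\ref{frame} we find the size of the two contributions and isolate the obstruction for a U(1). In section~\ref{model} we present a $Z_{48}$ model that avoids it. In section~\ref{other} we treat all U(1) charge assignments and classify the cyclic models with standard charges. Section~\ref{concl} contains comments and conclusions.

\section{Naturalness of the MLRSM with a Horizontal Symmetry}\label{frame}

The lepton Yukawa couplings are
\begin{equation}
-{\cal L}=\bar L_L(G\phi+H\tilde\phi)L_R+\tfrac12F_{ij}\left(L_L^{iT}Ci\tau_2\Delta_LL_L^j+L_R^{iT}Ci\tau_2\Delta_RL_R^j\right)+{\rm h.c.},
\end{equation}
with $\tilde\phi=\tau_2\phi^*\tau_2$. Parity makes $G$ and $H$ hermitian, and $F$ is symmetric. We write $\langle\phi\rangle={\rm diag}(k_1,k_2)$ and $\langle\Delta^0_{L,R}\rangle=v_{L,R}$, with $k_1$ and $v_R$ real and $k^2=k_1^2+|k_2|^2=(174~{\rm GeV})^2$. The mass matrices are
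\begin{equation}
M_l=Hk_1+Gk_2,\qquad M_D=Gk_1+Hk_2^*,\qquad
M_\nu=v_L^*F^*-\frac1{v_R}M_DF^{-1}M_D^T .
\label{mass}
\end{equation}
We assume that all three right-handed neutrinos are heavy, so that the last formula applies.

The horizontal symmetry is U(1) or $Z_N$. It is broken by one real parameter $\eps$ of unit charge. As in~\cite{KP,Kiers}, parity reverses the charges:
\begin{equation}
Q(L_L^i)=-Q(L_R^i)=q_i,\qquad Q(\phi)=-p,\qquad Q(\Delta_R)=-Q(\Delta_L)=d .
\end{equation}
A coupling of charge $n$ is of order $\eps^{\nm n}$. Here $\nm n=|n|$ for U(1), while for $Z_N$ it is the distance from $n$ to the nearest multiple of $N$. In both cases $\nm{\cdot}$ obeys the triangle inequality. Up to sign, the charges of $G$, $H$ and $F$ are
\begin{equation}
g_{ij}=q_i+q_j+p,\qquad h_{ij}=q_i+q_j-p,\qquad f_{ij}=q_i+q_j-d .
\end{equation}
We take them to be integers, so that no coupling is forbidden outright. The difference
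\begin{equation}
t\equiv g_{ij}-f_{ij}=p+d
\end{equation}
is flavor independent.

We write $\ord x=n$, or $x\sim\eps^n$, if $x/\eps^n$ has a finite nonzero limit as $\eps\to0$. Statements about orders refer to the tree-level matrices of \eq{mass} and to generic, possibly complex, coefficients. That is, they hold outside a set of measure zero.

\subsection{The values of $k_2$ and $v_L$}

We use the standard notation for the scalar potential~\cite{Desh} and take its mass parameters to be $v_R^2$ times the required power of $\eps$. The field with VEV $k_2$ has squared mass $\alpha_3v_R^2+{\cal O}(k^2)$, where $\alpha_3$ is a neutral coupling. Its tadpole comes from the terms containing $\Tr\tilde\phi\phi^\dagger$, which have charge $2p$. Hence, as in~\cite{KAP},
\begin{equation}
r\equiv|k_2/k_1|\sim\eps^{\nm{2p}} .
\end{equation}

The terms
\begin{equation}
\beta_1\Tr(\phi\Delta_R\phi^\dagger\Delta_L^\dagger)+\beta_2\Tr(\tilde\phi\Delta_R\phi^\dagger\Delta_L^\dagger)+\beta_3\Tr(\phi\Delta_R\tilde\phi^\dagger\Delta_L^\dagger)+{\rm h.c.}
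\end{equation}
have charges $2t-2p$, $2t$ and $2t-4p$. Up to phases they give~\cite{Desh}
\begin{equation}
(2\rho_1-\rho_3)\,v_Lv_R=\beta_1k_1k_2+\beta_2k_1^2+\beta_3k_2^2 ,
\end{equation}
where $\rho_1$ and $\rho_3$ are neutral couplings. By the triangle inequality, the first and last terms are at most of the order of the second. For the same reason the $k_2$ terms in \eq{mass} do not change any order. Thus
\begin{equation}
v_L^*=\gamma\,\eps^{\nm{2t}}\frac{k^2}{v_R},\qquad (M_l)_{ij}\sim k\eps^{\nm{h_{ij}}},\qquad (M_D)_{ij}\sim k\eps^{\nm{g_{ij}}},
\label{orders}
\end{equation}
with $\gamma={\cal O}(1)$.

\subsection{The relative size of the seesaw and triplet terms}

Let $\kappa_{kl}=\ord(F^{-1})_{kl}$. In units of $k^2/v_R$, the seesaw and triplet terms of $M_\nu$ have the orders
\begin{equation}
A_{ij}=\min_{k,l}\left(\nm{g_{ik}}+\kappa_{kl}+\nm{g_{jl}}\right),\qquad
B_{ij}=\nm{2t}+\nm{f_{ij}} ,
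\label{AB}
\end{equation}
respectively. In the appendix we show that no cancellation occurs, so that $(M_\nu)_{ij}$ has order $\min(A_{ij},B_{ij})$. We call the smallest of these orders $\sigma$. Then $m_\nu\sim\eps^\sigma k^2/v_R$, and we define the leading matrix by
\begin{equation}
M^0=\lim_{\eps\to0}\,\eps^{-\sigma}\,v_RM_\nu/k^2 .
\end{equation}

The identity $F=FF^{-1}F$ gives $\nm{f_{ij}}\ge\min_{k,l}(\nm{f_{ik}}+\kappa_{kl}+\nm{f_{jl}})$. Since $\nm{g_{ik}}\le\nm{f_{ik}}+\nm t$, we obtain
\begin{equation}
A_{ij}\le2\nm t+\nm{f_{ij}}=B_{ij}+2\nm t-\nm{2t} .
\label{key}
\end{equation}
For U(1) we have $\nm{2t}=2\nm t$. The triplet term then never dominates any entry of $M_\nu$, whatever the charges. This is the obstruction: $F$ may contain large mixing, but it is hidden by the seesaw term, which inherits the hierarchy of $M_D$.

For $Z_N$, on the other hand, $\nm{2t}<2\nm t$ whenever $\nm t>N/4$. A cyclic symmetry can therefore enhance $v_L$ while leaving every Yukawa coupling at its U(1) size.

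\section{An MLRSM with a $Z_{48}$ Symmetry}\label{model}

We take $N=48$ and
\begin{equation}
(q_1,q_2,q_3)=\left(\tfrac{15}2,\tfrac{11}2,\tfrac72\right),\qquad p=3,\qquad d=10 .
\label{charges}
\end{equation}
Adding a multiple of $B-L$ makes all these charges integer: $Q(L_L)=(8,6,4)$, $Q(L_R)=(-7,-5,-3)$, $Q(\phi)=-3$, $Q(\Delta_L)=-11$ and $Q(\Delta_R)=9$.

\subsection{The mass matrices}

Here $t=13$ and $\nm{2t}=48-26=22$. Therefore
\begin{equation}
r\sim\eps^6,\qquad v_L^*=\gamma\eps^{22}k^2/v_R .
\end{equation}
A U(1) with the same charges would give $\eps^{26}$ in $v_L$. With $P={\rm diag}(\eps^4,\eps^2,1)$, the Dirac matrices are
\begin{equation}
M_l=k\eps^4PEP,\qquad M_D=k\eps^{10}PDP ,
\end{equation}
where $E$ and $D$ have entries of order one. The charged lepton masses are thus $k(\eps^{12},\eps^8,\eps^4)$ up to coefficients, and the rotation that diagonalizes $M_l$ tends to the identity.

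The triplet coupling is
\begin{equation}
F=\begin{pmatrix}c_{11}\eps^5&c_{12}\eps^3&c_{13}\eps\\ c_{12}\eps^3&c_{22}\eps&c_{23}\eps\\ c_{13}\eps&c_{23}\eps&c_{33}\eps^3\end{pmatrix}
=\eps^{-3}P\tilde FP,\qquad
\tilde F=\begin{pmatrix}c_{11}&c_{12}&c_{13}\\ c_{12}&c_{22}&c_{23}\eps^2\\ c_{13}&c_{23}\eps^2&c_{33}\eps^6\end{pmatrix}.
\end{equation}
At $\eps=0$ we have $\det\tilde F=-c_{13}^2c_{22}\ne0$, so $\tilde F^{-1}$ is of order one. Since $\det F=\eps^3\det\tilde F$, all three heavy neutrinos have masses of order $\eps v_R$. Substituting into \eq{mass} gives
\begin{equation}
M_\nu=m_0\left(\gamma F^*/\eps-PXP\right),\qquad X=D\tilde F^{-1}D^T,\qquad m_0=\eps^{23}k^2/v_R .
\label{exact}
\end{equation}
Thus $\sigma=23$, and the leading matrix is
\begin{equation}
M^0=\begin{pmatrix}0&0&\gamma c_{13}^*\\ 0&\gamma c_{22}^*&\gamma c_{23}^*\\ \gamma c_{13}^*&\gamma c_{23}^*&-X_{33}|_{\eps=0}\end{pmatrix}.
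\label{A1}
\end{equation}
The triplet supplies the $e\tau$, $\mu\mu$ and $\mu\tau$ entries. The seesaw supplies the $\tau\tau$ entry at the same order.

The matrix $M^0$ is invertible and does not depend on $\eps$. For real entries, its eigenvalue equations show that an eigenvector with one vanishing component vanishes altogether. Hence the eigenvalues are simple, and generically their moduli differ too. By analyticity the same holds for the masses and mixing of generic complex $M^0$. All three mixing angles and both neutrino mass ratios therefore stay finite and nonzero as $\eps\to0$, while the charged lepton mass ratios tend to zero.

The pattern (\ref{A1}) is the two-zero texture $A_1$ of~\cite{FGM}. It requires normal ordering and $3\lesssim m_1/{\rm meV}\lesssim8$~\cite{ASS,DGT}. In our model the $e\mu$ and $ee$ zeros are filled at relative orders $\eps^2$ and $\eps^4$.

\subsection{An explicit example}

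We set $\eps=1/3$ and $v_R=15$~TeV, which gives $k\eps^4=2148$~MeV and $m_0=21.44$~meV. We choose $\gamma=-1$ and
\begin{gather}
E=\begin{pmatrix}0.98&1&-1\\1&-1.67&1.4\\-1&1.4&0.8\end{pmatrix},\qquad
D=\frac12\begin{pmatrix}1&1&-1\\1&1&1\\-1&1&1\end{pmatrix},\nonumber\\
c=\begin{pmatrix}1&-1.65&-0.57\\-1.65&1.64&0.94\\-0.57&0.94&0.8\end{pmatrix}.
\label{example}
\end{gather}
For $k_2=\eps^6k_1$, the coefficients of $H$ and $G$ are $E$ and $D-E$, up to negligible corrections. All Yukawa coefficients then lie between 0.3 and 2.2 in magnitude.

The diagonalization is written out in the appendix. It gives
\begin{gather}
(m_e,m_\mu,m_\tau)=(0.510,\,106.1,\,1780)~{\rm MeV},\qquad (m_1,m_2,m_3)=(6.87,\,11.06,\,50.56)~{\rm meV},\nonumber\\
\sin^2\theta_{12}=0.310,\qquad\sin^2\theta_{23}=0.471,\qquad\sin^2\theta_{13}=0.0224,\qquad\delta=180^\circ,\nonumber\\
\Delta m^2_{21}=7.52\times10^{-5}~{\rm eV}^2,\qquad\Delta m^2_{31}=2.51\times10^{-3}~{\rm eV}^2 .
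\label{out}
\end{gather}
All six oscillation parameters are within $1\sigma$ of \eq{data}. The heavy neutrino masses are $1.2$, $3.3$ and $10.8$~TeV, and $M_{W_R}\simeq10$~TeV. We have neglected running below $v_R$. The coefficients were chosen to match the data, so the example shows that no small or large coefficient is needed; it does not predict the angles.

\subsection{Corrections and signals}

The powers of $\eps$ in the renormalizable couplings follow from the symmetry and are preserved by renormalization. For the other corrections to $M_\nu$ we give only estimates.

One-loop $Z$ and Higgs exchange~\cite{GL} multiplies the inverse heavy masses in the seesaw term by logarithms with coefficient $(m_h^2+3m_Z^2)/32\pi^2k^2\simeq4\times10^{-3}$. These logarithms do not respect the $\eps^4$ suppression of $(F^{-1})_{33}$ relative to the largest entries of $F^{-1}$. They can therefore shift $X$ by roughly $4\times10^{-3}/\eps^4\simeq0.3$. The form $PXP$ is unchanged, so this shift can be absorbed in the coefficients.

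The $ee$ entry has charge $31\equiv-17$ and is the most exposed to other effects. The quartic term $\Tr\Delta_L^2\,\Tr\Delta_R^{\dagger2}$ has charge $40\equiv-8$ and contributes to it at two loops, through a Zee--Babu diagram~\cite{ZB}. In units of $k^2/v_R$, this contribution is at most of order $\eps^{17}/(16\pi^2)^2\simeq2\eps^{27}$, comparable to the tree-level $\eps^{27}$. Operators suppressed by a flavor scale $\Lambda$ give $\eps^{17}v_R^2/\Lambda^2$. We therefore assume $\Lambda\gtrsim v_R/\eps^5\simeq4\times10^6$~GeV.

The light neutrino contribution to neutrinoless double beta decay is $m_{\beta\beta}\sim\eps^4m_\nu\lesssim1$~meV. The tree-level $\mu\to3e$ amplitude is suppressed by $F_{ee}F_{e\mu}\sim\eps^8$. The $\mu\to e\gamma$ amplitude involves $(F^\dagger F)_{e\mu}\sim\eps^2$, whose magnitude is $0.06$ in the example. From the formulae of~\cite{Cir}, with triplet masses near $v_R$, we estimate a branching ratio of order $10^{-13}$. This is close to the present limit of $1.5\times10^{-13}$~\cite{MEG}.

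\section{Can Other Charge Assignments Account for the Data?}\label{other}

We now allow arbitrary charges and require hierarchical charged leptons:
\begin{equation}
m_\alpha\sim k\eps^{x_\alpha},\qquad x_e>x_\mu>x_\tau .
\end{equation}

\subsection{A U(1) symmetry}\label{U1}

Define $a_i=q_i-p/2$, so that $h_{ij}=a_i+a_j$. In the appendix we show that, up to relabeling and an overall sign, $a_3=x_\tau/2$ and $(a_1,a_2)$ is one of
\begin{gather}
\left(\tfrac12x_e,\ \tfrac12x_\mu\right),\qquad
\left(-\tfrac12x_e-x_\mu,\ \tfrac12x_\mu\right),\nonumber\\
\left(\tfrac12x_e+x_\mu+x_\tau,\ -\tfrac12x_\mu-x_\tau\right),\qquad
\left(-\tfrac12x_e,\ -\tfrac12x_\mu-x_\tau\right).
\label{four}
\end{gather}
We call the first choice standard; it is the one used in~\cite{KP,Kiers}. The last choice requires $x_e\ge x_\mu+2x_\tau$. In all four cases the gap between neighboring charges is at most
\begin{equation}
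W=x_\mu+\tfrac12(x_e+x_\tau),\qquad \eps^W\sim m_\mu\sqrt{m_em_\tau}/k^2 .
\label{W}
\end{equation}

Suppose that $\sigma>W$. We show in the appendix that $M^0$ then consists of a single diagonal entry, or else its $\tau$ row vanishes. In either case, in the charged lepton mass basis,
\begin{equation}
(M_\nu M_\nu^\dagger)_{\mu\tau}/m_\nu^2\to0\qquad(\eps\to0).
\label{noatm}
\end{equation}
The measured value of this ratio is about $1/2$ in magnitude. Unsuppressed atmospheric mixing therefore requires $\sigma\le W$, that is,
\begin{equation}
v_R\gtrsim\frac{m_\mu\sqrt{m_em_\tau}}{m_\nu}\simeq6\times10^7~{\rm GeV}.
\label{bound}
\end{equation}
This is a necessary condition, and we do not claim that it can be saturated.

One might regard a factor $\sqrt{m_\mu/m_\tau}$ in $\theta_{23}$ as being of order one, but the proof also gives a larger suppression. In the basis of definite charges, the ratio of the smallest row of $M_\nu$ to the largest is at most of order
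\begin{equation}
\max\left(\sqrt{m_e/m_\tau},\ \eps^{\sigma-W}\right).
\label{rows}
\end{equation}
At $v_R=15$~TeV the second entry is $2\times10^{-4}$, so the ratio is at most of order $0.017$. For comparison, every row of the measured matrix has norm at least $0.17\,m_\nu$.

\subsection{A $Z_N$ symmetry}\label{ZN}

Consider any $N$ with standard charges,
\begin{equation}
h_{ij}=x_\tau+n_i+n_j\le N/2,\qquad n_1>n_2>n_3=0 .
\end{equation}
We assume a low scale, $\sigma>9n_1/2$. Since $\eps^{2n_1}\sim m_e/m_\tau$, this means $v_R\ll6\times10^6$~GeV. We also require that $M^0$ mixes all three flavors, so that it is not block diagonal.

In the appendix we show that $M^0$ then vanishes in one of the four pairs of entries
\begin{equation}
(ee,e\mu),\qquad(\tau\tau,e\mu),\qquad(ee,\mu\tau),\qquad(\tau\tau,\mu\tau).
\label{pairs}
\end{equation}
It has a third zero unless $n_1=2n_2$ and the seesaw and triplet terms are of the same order.

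Oscillation data exclude the last two pairs and all textures with three zeros~\cite{FGM,ASS}. The second pair requires $\sum m_i>0.147$~eV~\cite{ASS}, above the cosmological bound of $0.12$~eV~\cite{Planck}; see also~\cite{DGT}. Only the first pair remains.

For that pair the charges are fixed by $x_\tau$ and two positive integers $\ell$ and $g$:
\begin{equation}
(n_1,n_2)=(4\ell,2\ell),\qquad f_{33}=-3\ell,\qquad g_{33}=g,\qquad N=4g+8\ell .
\label{family}
\end{equation}
The integer $\ell$ sets the size of the hierarchy, while $x_\tau$ and $g$ set $m_\tau$ and $m_\nu$. The model of section~\ref{model} has $\ell=1$, $x_\tau=4$ and $g=10$.

\subsection{Conclusion}

No U(1) charge assignment gives the observed mixing at a low scale for generic coefficients. For a cyclic symmetry with standard charges, requiring a viable leading matrix selects the texture $A_1$. It also forces $m_\mu^2\sim m_em_\tau$, which the measured masses satisfy up to a factor of 3.5 in $m_\mu$.

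\section{Discussion and Conclusion}\label{concl}

A horizontal symmetry in a low-scale MLRSM faces two related difficulties:\\
1. Parity gives the left- and right-handed leptons the same hierarchy of charges. The seesaw term inherits it and has small mixing.\\
2. The triplet term can have large mixing, but for a U(1) it never dominates the seesaw term.

Restricting the U(1) to a cyclic subgroup solves both. The triplet VEV is enhanced and supplies the mixing, while the seesaw term supplies the one large entry that the triplet lacks. Their equality in order is fixed by the choice of the integer $N$.

Several ingredients are not new. The suppression of $v_L$ and $M_D$ by horizontal charges is due to~\cite{KP}. The use of a discrete symmetry to enhance entries of a neutrino mass matrix above their U(1) size appears in~\cite{GNS,BS}. Two-zero textures have been realized with cyclic symmetries and both types of seesaw, for example in~\cite{DGG,BD}. Here the enhancement acts on a single scalar coupling, and the same symmetry fixes the texture, the charged lepton hierarchy and the neutrino mass scale.

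Other natural low-scale models enlarge the field content, with three bi-doublets and parity broken at a high scale~\cite{DLM}, or with singlet fermions~\cite{Brdar}. The conflict between a naturally light electron and large $\nu_e$ mixing was recently stressed in~\cite{Kuch}. It was resolved there with additional triplets and $v_R\gtrsim10^{10}$~GeV.

Our results have limits. The classifications are tree-level statements at leading order in $\eps$. They do not exclude fits with special coefficients, such as those of~\cite{Kiers}, and the $Z_N$ classification assumes standard charges. We have not specified the physics at $\Lambda$, nor addressed the gauge hierarchy or the strong CP problem. A common quark charge $q=-1$ gives $m_t\sim\eps k$ and $m_b\sim\eps^5k$, each within a factor of about three of its value at $v_R$. It does not explain the hierarchy among the quark families.

Finally, the model can be tested. It would be ruled out by inverted ordering, or by a light neutrino contribution to $m_{\beta\beta}$ of several meV. The example has $\sum m_i=0.068$~eV. This satisfies the bound of~\cite{Planck}, but lies slightly above the value of $0.064$~eV obtained in $\Lambda$CDM with DESI data~\cite{DESI}, a bound that weakens considerably for evolving dark energy.

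\appendix
\section{}

\subsection{The orders of the entries of $M_\nu$}

Here we prove \eq{AB}. Let $D_{ik}$ and $K_{kl}$ be the leading coefficients of $(M_D)_{ik}$ and $(F^{-1})_{kl}$. The coefficient of $\eps^{A_{ij}}$ in the seesaw term is $\sum D_{ik}K_{kl}D_{jl}$, summed over the pairs $(k,l)$ that attain the minimum. Different pairs give different monomials in $D$. The only exception is $(k,l)$ and $(l,k)$ for $i=j$, and these add because $K$ is symmetric. The sum is thus a nonzero polynomial in the nine entries of $D$.

As $G$ varies, $D$ runs over a translate of the hermitian matrices. A polynomial that vanishes on such a set vanishes identically, so the coefficient is generically nonzero. It cannot cancel against the triplet term, because $\gamma$ varies independently with $\beta_2$. The same argument shows that distinct monomials in the minors of $M_l$ and $F$ do not cancel.

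\subsection{The U(1) charges of the leptons}

Here we prove eqs.~(\ref{four}) and (\ref{W}). Since $x_\mu>x_\tau$, the leading part of $M_l$ has rank one. Its set of nonzero entries is symmetric. An off-diagonal pair, or two diagonal entries, would give a nonzero $2\times2$ minor. So it consists of one diagonal entry, which we label $33$.

We choose the overall sign so that $a_3=x_\tau/2\ge0$. For $i=1,2$ the condition $|a_i+a_3|>2a_3$ gives
\begin{equation}
a_i>a_3\qquad{\rm or}\qquad a_i<-3a_3 .
\label{either}
\end{equation}
We remove the third generation by triangular transformations, which tend to the identity. The two lighter masses are then, at leading order, the singular values of
\begin{equation}
S_{ij}=(M_l)_{ij}-(M_l)_{i3}(M_l)_{3j}/(M_l)_{33},\qquad \ord S_{ij}=\min\left(|a_i+a_j|,\ s_i+s_j\right).
\end{equation}
Here $s_i=a_i$ for $a_i>0$ and $s_i=|a_i|-x_\tau$ for $a_i<0$. In particular $\ord S_{ii}=2s_i$. There are three cases.
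\begin{itemize}
\item[(i)] $a_1\ge a_2>0$:\\
Then $x_\mu=2a_2$ and $\ord\det S=2a_1+2a_2$. This gives the first entry of \eq{four}.

\item[(ii)] $a_1a_2<0$:\\
By \eq{either}, $|a_1+a_2|<s_1+s_2$. So $S_{12}S_{21}$ dominates $\det S$, and $x_e+x_\mu=2|a_1+a_2|$. Because $x_\mu<x_e$, the largest entry of $S$ is diagonal. We label it $22$, so that $x_\mu=2s_2$.

If $a_2>0$, then $a_2=x_\mu/2$, and the negative solution for $a_1$ is $-x_e/2-x_\mu$. If $a_2<0$, then $a_2=-x_\mu/2-x_\tau$, and the only solution with $a_1>a_3$ is $x_e/2+x_\mu+x_\tau$. These are the second and third entries.

\item[(iii)] $a_1\le a_2<0$:\\
Then $\ord S_{ij}=s_i+s_j$, so $|a_2|=x_\mu/2+x_\tau$. The terms of $\det M_l$ that do not contain $(M_l)_{33}$ have order $2|a_1|+2|a_2|-x_\tau$, and the others are no larger. Equating this to $x_e+x_\mu+x_\tau$ gives $|a_1|=x_e/2$. This is the last entry.
\end{itemize}

In the order of \eq{four}, the gaps between neighboring charges are
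\begin{gather}
\left\{\tfrac12(x_e-x_\mu),\ \tfrac12(x_\mu-x_\tau)\right\},\qquad\left\{W,\ \tfrac12(x_\mu-x_\tau)\right\},\nonumber\\
\left\{W,\ \tfrac12(x_\mu+3x_\tau)\right\},\qquad\left\{\tfrac12(x_e-x_\mu)-x_\tau,\ \tfrac12(x_\mu+3x_\tau)\right\}.
\end{gather}
Each gap is at most $W$, and the two gaps in each case add up to at least $(x_e-x_\tau)/2$.

The third charge always differs from the other two. If $a_1\ne a_2$, then $S_{22}$ dominates $S$, and the left-handed rotation to the mass basis tends to the identity. If $a_1=a_2$, which can happen only in case (iii), it tends to a rotation in the $(12)$ plane.

\subsection{Mixing with a U(1) symmetry}

Here we prove eqs.~(\ref{noatm}) and (\ref{rows}). By \eq{key}, the orders of $M_\nu$ are the $A_{ij}$. Write $g_{ij}=b_i+b_j$ with $b_i=q_i+p/2$. We relabel the generations as $+,0,-$ and, if necessary, reverse all charges, so that
\begin{equation}
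b_+\ge b_0\ge b_-,\qquad b_0\ge0 .
\end{equation}
The gaps $u=b_+-b_0$ and $w=b_0-b_-$ are at most $W$.

We first bound $\kappa_{00}$. For $y\ge y'$ and $z\ge z'$, convexity gives $|y+z|+|y'+z'|\ge|y+z'|+|y'+z|$. Hence no term of $\det F$ has order below that of $F_{+-}^2F_{00}$. By the same inequality, the cofactor $F_{++}F_{--}-F_{+-}^2$ has order $2|f_{+-}|$. Therefore $\kappa_{00}\le-|f_{00}|\le0$, and
\begin{equation}
\sigma\le A_{ii}\le2|g_{i0}|\qquad\hbox{for every }i .
\label{diag}
\end{equation}

Let $z=g_{-0}$. If $z<0$, then $|g_{00}|+|g_{-0}|=w$, and \eq{diag} gives $\sigma\le w\le W$. So $\sigma>W$ implies $z\ge0$, and then $2z\ge\sigma$.

All the $g_{0k}$ are now non-negative, and
\begin{equation}
|g_{+k}|-|g_{0k}|=u,\qquad
|g_{0k}|-|g_{-k}|=\begin{cases}w,&k=+,0,\\ \min(w,\,2z-w),&k=-.\end{cases}
\end{equation}
Let $R_i=\min_jA_{ij}$ be the order of row $i$. From \eq{AB} we find
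\begin{equation}
R_+-R_0=u,\qquad R_0-R_-\ge\min(w,\ \sigma-W).
\end{equation}
Since $u+w\ge(x_e-x_\tau)/2$, this proves \eq{rows}.

If $w>0$, only one row of $M^0$ is nonzero. As $M^0$ is symmetric, it consists of one diagonal entry. If $w=0$, the two equal charges belong to the first two generations and $u>0$, so the third row of $M^0$ vanishes. In both cases $M^0$ does not connect the third generation to the others. The rotation to the mass basis preserves this property as $\eps\to0$, which proves \eq{noatm}.

\subsection{Mixing with a $Z_N$ symmetry}

Here we prove eqs.~(\ref{pairs}) and (\ref{family}). For standard charges, the rotation to the charged lepton mass basis tends to the identity. Regard charges as points on a circle of length $N$. The $g_{ij}$ span an arc of length $2n_1\le N/2$, and so do the $f_{ij}$. Along either arc the entries occur in the order
\begin{equation}
33<23<\{22,\,13\}<12<11 .
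\label{order}
\end{equation}
On an arc that avoids $0$, the function $\nm\cdot$ is strictly monotonic, or it rises to $N/2$ and then falls. At an interior point of any sub-arc it therefore exceeds the smaller of its two end values. We proceed in four steps.
\begin{itemize}
\item[(i)] The arc of $G$ avoids $0$:\\
Otherwise all $\nm{g_{ij}}\le2n_1$. Since $FF^{-1}=1$ and no entry of $F$ has negative order, some $\kappa_{kl}\le0$. Then $\sigma\le4n_1$, contrary to our assumption.

\item[(ii)] The arc of $F$ contains $0$:\\
By (i), $\nm{g_{2k}}>\min(\nm{g_{1k}},\nm{g_{3k}})$ for every $k$. Hence $A_{2j}>\sigma$, and the seesaw does not contribute to the second row of $M^0$. To mix the second generation, the triplet term must contribute to $M^0$, and $\nm{f_{ij}}$ must be minimal at $12$ or at $23$. Both are interior points, so the arc contains $0$. Neighboring charges on it differ by at most $n_1$, so $\min\nm{f_{ij}}\le n_1/2$.

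\item[(iii)] The arc of $G$ avoids $N/2$:\\
Otherwise, by (ii), $t$ is within $2n_1$ of $N/2$, and $\nm{2t}\le4n_1$. Then $\sigma\le\min B_{ij}\le9n_1/2$, again a contradiction. It follows that $\nm{g_{ij}}={\rm const}\pm(n_i+n_j)$, and $A_{ij}$ has the same form. The seesaw thus contributes at most one entry to $M^0$, namely $33$ for the upper sign or $11$ for the lower sign.

\item[(iv)] The triplet entries:\\
Mixing all three flavors requires two off-diagonal entries, and both must come from $F$. The minimum of $\nm{f_{ij}}$ is attained at no more than two charges, which are neighbors on the arc. By \eq{order}, the off-diagonal entries are $\{23,13\}$ or $\{13,12\}$. The only other entry that can join them is $22$, and only if $f_{22}=f_{13}$, that is, if $n_1=2n_2$.
\end{itemize}
Steps (iii) and (iv) give \eq{pairs} and the condition for having only two zeros.

Suppose now that the only zeros are $ee$ and $e\mu$. Then $f_{13}=f_{22}=-f_{23}=\ell$ for some positive integer $\ell$. This gives $(n_1,n_2)=(4\ell,2\ell)$ and $f_{33}=-3\ell$. The upper sign holds in (iii), so $\nm{g_{ij}}=g+n_i+n_j$ and $t=g+3\ell<N/2$.

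The computation leading to \eq{exact} gives $A_{33}=2g+3\ell$. Equating this to $\min B_{ij}=\nm{2t}+\ell$ gives $\nm{2t}=2g+2\ell$. This is less than $2t$, so $\nm{2t}=N-2t$ and $N=4g+8\ell$.

\subsection{Diagonalization of the example}

For \eq{example}, the matrix $PEP$ has eigenvalues $2.373\times10^{-4}$, $-0.04937$ and $0.8287$. The corresponding eigenvectors are the columns of
\begin{equation}
O=\begin{pmatrix}0.9973&-0.0722&-0.0144\\0.0736&0.9809&0.1801\\0.0011&-0.1807&0.9835\end{pmatrix}.
\end{equation}
In the neutrino sector, $\det\tilde F=-0.34847$ and
\begin{equation}
X=\begin{pmatrix}3.3919&-0.4549&-1.6449\\-0.4549&-1.1954&-0.1972\\-1.6449&-0.1972&0.8270\end{pmatrix}.
\end{equation}
Equation~(\ref{exact}) then gives
\begin{equation}
-\frac{M_\nu}{m_0}=\begin{pmatrix}0.0129&-0.1840&-0.5903\\-0.1840&1.6252&0.9181\\-0.5903&0.9181&0.9159\end{pmatrix}.
\end{equation}
The characteristic polynomial is $\lambda^3-2.55402\lambda^2+0.29609\lambda+0.38963$, with roots $-0.3203$, $0.5159$ and $2.3584$. The eigenvectors are the columns of
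\begin{equation}
V=\begin{pmatrix}0.8351&0.5089&-0.2086\\-0.1682&0.5973&0.7842\\0.5237&-0.6198&0.5844\end{pmatrix}.
\end{equation}
Up to Majorana phases, the lepton mixing matrix is
\begin{equation}
U=O^TV=\begin{pmatrix}0.821&0.551&-0.150\\-0.320&0.661&0.679\\0.473&-0.509&0.719\end{pmatrix},
\end{equation}
from which \eq{out} follows. The eigenvalues of $F/\eps$ are $0.242$, $-0.665$ and $2.164$. Multiplied by $\eps v_R=5$~TeV, they give the heavy neutrino masses.

\end{document}
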